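\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newcommand{\iy}{\infty}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\spec}{sp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Solvability of the inverse problem for non-self-adjoint\\
matrix quadratic pencils on the half-line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a non-self-adjoint matrix quadratic pencil from its Weyl matrix.
A local uniqueness theorem is proved for singular coefficients, with no restrictions at infinity or on the boundary matrix.
The problem is reduced to a linear equation that is uniquely solvable at every point, and necessary and sufficient conditions of solvability are obtained.
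For coefficients with a finite first moment, and for a wider singular class, the Weyl matrices are characterized completely, with arbitrary eigenvalues and spectral singularities allowed.

\vspace{1cm}

{\large \bf 1. Introduction} \\

Let $L=L(Q_1,\sigma,h_1)$ be the pencil
\begin{gather}
\ell_\rho(Y):=Y''+(\rho^2I+2i\rho Q_1(x)+Q_0(x))Y,\quad x>0,\qquad Q_0=\sigma', \label{eqv}\\
U_\rho(Y):=Y^{[1]}(0)+i\rho h_1Y(0)=0,\qquad Y^{[1]}:=Y'+\sigma Y. \label{BC}
\end{gather}
All coefficients are complex $m\times m$ matrices. Our only standing assumptions are $Q_1\in L_{1,loc}[0,\iy)$ and $\sigma\in L_{2,loc}[0,\iy)$. The equation $\ell_\rho(Y)=0$ means
$$
Y'=Y^{[1]}-\sigma Y,\qquad (Y^{[1]})'=\sigma Y^{[1]}-(\rho^2I+2i\rho Q_1+\sigma^2)Y .
$$
If $Q_0$ is locally integrable and $\sigma=h_0+\int_0^xQ_0$, then \eqref{BC} reads $Y'(0)+(i\rho h_1+h_0)Y(0)=0$.

Bondarenko and Freiling \cite{BF} considered the class $\mathcal V$ of pencils with absolutely continuous $Q_1$ and $Q_0,Q_1,Q_1'\in L_1(0,\iy)$. Assuming $\det(I\pm h_1)\ne0$, they proved that the Weyl matrix determines the pencil. Under a further square integrability condition they also gave a reconstruction procedure. Their main equation may degenerate, so the procedure moves from one interval to the next with a new model pencil each time. Matrix pencils on a finite interval are treated in \cite{Bond13,Bond16}, and scalar pencils on the half-line in \cite{JJ72,Yur00}. For scalar singular coefficients, uniqueness and local solvability in the complex case are known on a finite interval \cite{BG21,Kuz}. Complete descriptions of the data are known for real coefficients under a positivity assumption \cite{HP12,HM20}.

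The description of the data is delicate even for $Q_1=0$. It is classical for self-adjoint potentials with a finite first moment \cite{AM60,AW17}. For non-self-adjoint potentials there are criteria of a local nature, which say nothing about decay \cite{Mar77,BK20}. The criteria for integrable potentials in \cite{FY01,Bond15} include the requirement that the reconstructed potential be integrable. Marchenko's method does control the decay, but it is usually applied in the absence of spectral singularities (see, e.g., \cite{DM21}).

Put $\Pi_\pm=\{\rho\colon\pm\mathrm{Im}\,\rho>0\}$. A matrix solution $\Psi(x,\rho)$ of $\ell_\rho(Y)=0$, defined for $\rho=\pm i\tau$ with large $\tau>0$, is called a {\it Weyl solution} if $\Psi(0,\rho)=I$ and $\Psi(x,\pm i\tau)=O(e^{-x\tau})$ as $\tau\to\iy$ for each fixed $x$. We set
$$
N(\rho):=\Psi^{[1]}(0,\rho),\qquad M^{-1}(\rho):=U_\rho(\Psi)=N(\rho)+i\rho h_1
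$$
and call $M$ the {\it Weyl matrix}. We work with $M^{-1}$, which makes sense even if $M$ does not exist. Every pencil has Weyl solutions (Lemma~\ref{lem:N}), and any of them can be used. For $L\in\mathcal V$ one takes $\Psi=E_\pm(x,\rho)E_\pm(0,\rho)^{-1}$, where $E_\pm$ are the Jost solutions in $\Pi_\pm$; they satisfy $E_\pm=e^{\pm i\rho x}O(1)$ and $E_\pm(0,\rho)\to I$ as $|\rho|\to\iy$ \cite[Theorem~1 and Appendix]{BF}. Then $M$ is the Weyl matrix of \cite{BF}.

\medskip

{\bf Inverse Problem 1.} {\it Decide whether a given matrix function is the Weyl matrix of a pencil and, if it is, construct $Q_1$, $\sigma$ and $h_1$.}

\medskip

We prove a local uniqueness theorem for all pencils \eqref{eqv}, \eqref{BC}, including those of Regge type, for which $\det(I+h_1)\det(I-h_1)=0$ (Theorem~\ref{thm:uniq}). We derive a main equation that needs no model pencil and is uniquely solvable for every $x$ (Theorem~\ref{thm:main}). The unique solvability of this equation and of its mirror image is also sufficient for the existence of a pencil (Theorem~\ref{thm:loc}). Our principal result, Theorem~\ref{thm:glob}, characterizes the Weyl matrices of the pencils from $\mathcal V$ with $\int_0^\iy x(\|Q_0\|+\|Q_1'\|)\,dx<\iy$, and those of a larger class of singular pencils. It imposes no condition on the reconstructed coefficients and none on the poles or spectral singularities. To our knowledge, it is new even for $m=1$, $Q_1=0$. For the whole class $\mathcal V$, without the moment, our criterion still includes the integrability of the reconstructed coefficients, as in \cite{FY01,Bond15}.

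Several ingredients are borrowed. The passage to a Dirac system through a Riccati equation follows \cite{HP12,HM20}. Equations of the type used in Section~4 go back to Krein \cite{Krein} and, for non-self-adjoint hyperbolic problems, to Blagoveshchenskii \cite{Blag}. Lemma~\ref{lem:Krein} is essentially a theorem of Mykytyuk and Puyda \cite{MP14}. The form of Theorem~\ref{thm:uniq} is modelled on Simon's local Borg--Marchenko theorem \cite{Simon} (see \cite{EGNST} for singular self-adjoint matrix potentials). Theorem~\ref{thm:glob} is a relative of Baxter's theorem \cite{Baxter}, of which a discrete $SU(2)$ version was recently given in \cite{Mna26}. The step that admits spectral singularities is to build the Marchenko kernels from a B\'ezout identity, so that one never divides by a Jost matrix.

Section~2 introduces the Dirac system and the Weyl kernel. Sections~3 and~4 are devoted to uniqueness and to the main equation. Section~5 contains the algorithm and the solvability criterion, and Section~6 the characterization for decaying coefficients. Two lemmas on Dirac systems are proved in the Appendix.

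\bigskip

{\large \bf 2. Preliminaries}

\bigskip

We use the same symbol for a space of scalar functions and for the matrices with entries in it. For a distribution $f$ on $\mathbb R$ we write $\hat f(\rho)=\int f(t)e^{i\rho t}dt$, call $f$ the {\it kernel} of $\hat f$, and put $\spec\hat f:=\operatorname{supp}f$. If the integral diverges, $\hat f$ is only a symbol: products are convolutions of kernels, and multiplication by $i\rho$ acts as $-d/dt$. Functions given on an interval are extended by zero in convolutions.

Let $\M_x$ consist of the transforms of finite measures on $[-x,x]$. Let $\A_\pm$ consist of the $\hat f$ with $f\in L_{1,loc}(\mathbb R)$ and $f(t)=0$ for $\pm t<0$. A locally finite measure on $\pm[0,\iy)$ whose atom at zero is an invertible matrix has a convolution inverse of the same kind, given by the Neumann series. In particular, the elements of $I+\A_\pm$ have inverses in $I+\A_\pm$.

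We shall use two Banach spaces of functions on $[0,\iy)$:
$$
X_0=L_1\cap L_2,\qquad X_1=\Big\{f\in AC_{loc}\colon f(\iy)=0,\ \int_0^\iy(1+t)\|f'(t)\|\,dt<\iy\Big\}\subset X_0 .
$$
``Locally in $X_j$'' means $L_{2,loc}[0,\iy)$ for $j=0$ and $AC_{loc}[0,\iy)$ for $j=1$. The following facts are elementary.
\begin{itemize}
\item[($x_1$)] Convolution is a bounded operation in $X_j$; for $j=1$ use $(f*g)'=f(0)g+f'*g$ and $t(f*g)'=(tf')*g+f*(tg')+f*g$. The kernels that are locally in $X_j$ form a convolution ideal in $L_{1,loc}[0,\iy)$.
\item[($x_2$)] The shifts $f\mapsto f(\cdot+s)$, $s\ge0$, are contractions in $X_j$ and tend strongly to zero as $s\to\iy$.
\item[($x_3$)] If $f\in X_j$, $g\in AC_{loc}$ and $g'\in L_1$, then $fg,gf\in X_j$.
\end{itemize}
For a space $X$ on $(0,\iy)$, put $\hat X^\pm=\{\int_0^\iy f(t)e^{\pm i\rho t}dt\colon f\in X\}$. The Wiener algebras are $W_\pm=\mathbb C+\hat L_1^\pm$ and $W=W_++W_-$.

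Consider the Dirac system
\begin{equation}\label{Dirac}
y'=(i\rho J+V(x))y,\qquad J=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\quad V=\begin{bmatrix}0&q\\r&0\end{bmatrix}.
\end{equation}
Let $T(x)=T(x,\rho)$ be its fundamental matrix with $T(0)=I$, and define $g^\pm(x,\rho)$ by $T\binom{I}{-I}=\binom{g^+}{-g^-}$.

\begin{lem}\label{lem:Jost}
(a) If $V\in L_1(0,b)$, then $T(x)=e^{i\rho xJ}+\hat\Theta(x)$ for $x\le b$, with kernels $\Theta(x,\cdot)\in L_1(-x,x)$ of uniformly bounded norm. Also $T(x)^{-1}\in\M_x$.

(b) Let $V\in X$, where $X$ is $L_1(0,\iy)$, $X_0$ or $X_1$. Then \eqref{Dirac} has a solution $\E(x,\rho)e^{i\rho xJ}$ such that the first block column of $\E(x)-I$ lies in $\hat X^+$, the second lies in $\hat X^-$, and $\E(x)\to I$ in $W$ as $x\to\iy$. The kernel of $\E(0)-I$ depends analytically on $V$ in the norm of $X$. Its linear part is off-diagonal, with
$$
\E_{21}(0)\approx-\frac12\int_0^\iy r(t/2)e^{i\rho t}dt,\qquad \E_{12}(0)\approx-\frac12\int_0^\iy q(t/2)e^{-i\rho t}dt .
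$$
\end{lem}

Let $\mathcal C$ be the set of block matrices $\Gamma=[\Gamma_+,\Gamma_-]$ such that the first block column of $\Gamma-I$ is in $\A_+$ and the second is in $\A_-$. We say that $\Gamma\in\mathcal C$ {\it fits} $V$ on $[0,b]$ if
$$
\Gamma^x:=T(x)\Gamma e^{-i\rho xJ}\in\mathcal C,\qquad 0\le x\le b .
$$
This property depends only on the part of the kernel of $\Gamma$ in $(-2b,2b)$. It is preserved when $\Gamma_\pm$ is multiplied on the right by an element of $I+\A_\pm$. Dividing each column by the sum of its two blocks, we {\it normalize} $\Gamma$ to the form
$$
\Gamma[H]=\begin{bmatrix}I+\hat H_+&-\hat H_-\\-\hat H_+&I+\hat H_-\end{bmatrix},
$$
where $H\in L_{1,loc}(\mathbb R)$ and $H_\pm$ is the part of $H$ on $\pm t>0$. We say that $H$ fits $V$ if $\Gamma[H]$ does.

The operator $f\mapsto f+f*H$ on row functions from $L_1(-x,x)$ is the identity plus a compact operator. After rescaling to $(-1,1)$, it is norm continuous in $x\ge0$. We call $H$ an {\it accelerant} on $[0,b]$ if this operator is invertible for all $x\in(0,b]$.

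\begin{lem}\label{lem:Krein}
(a) Every $V\in L_1(0,b)$ is fitted on $[0,b]$ by some $H$, which is unique on $(-2b,2b)$.

(b) A function $H$ fits some $V\in L_1(0,b)$ if and only if it is an accelerant on $[0,b]$. Such a $V$ is unique.

(c) $V$ belongs to $L_2(0,b)$, respectively $AC[0,b]$, if and only if both functions $H(\pm t)$ belong to $L_2(0,2b)$, respectively $AC[0,2b]$.
\end{lem}

Both lemmas are proved in the Appendix. We return to the pencil. As in \cite{BF}, define $P_\pm$ by $P_\pm'=\pm Q_1P_\pm$, $P_\pm(0)=I$. Let $C(x,\rho)$ and $S(x,\rho)$ be the solutions of $\ell_\rho(Y)=0$ with $C(0)=S^{[1]}(0)=I$ and $C^{[1]}(0)=S(0)=0$.

Suppose that a matrix solution $Y_0$ of $\ell_0(Y)=0$ is invertible on an interval. Put $v=Y_0'Y_0^{-1}$ and $w=v+\sigma$. Then $w'=-v^2$. The substitution $Y^{[1]}=wY+i\rho Z$ turns $\ell_\rho(Y)=0$ into
\begin{equation}\label{YZ}
Y'=vY+i\rho Z,\qquad Z'=-vZ+(i\rho I-2Q_1)Y .
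\end{equation}
The further substitution $Y=P_-y_1+P_+y_2$, $Z=P_-y_1-P_+y_2$ gives \eqref{Dirac} with
\begin{equation}\label{qr}
q=P_-^{-1}(v-Q_1)P_+,\qquad r=P_+^{-1}(v+Q_1)P_- .
\end{equation}
We call a matrix $\kappa$ {\it admissible} on $[0,b]$ if $Y_0=C(x,0)+S(x,0)\kappa$ is invertible there. In that case $w(0)=\kappa$, and $G:=P_-^{-1}P_+$ satisfies $G(0)=I$ and
\begin{equation}\label{G}
\begin{gathered}
G'=GrG-q,\qquad P_-'=-\tfrac12P_-G'G^{-1},\qquad Q_1=-P_-'P_-^{-1},\\
v=Q_1+P_-qP_+^{-1},\qquad \sigma=\kappa-v-\int_0^xv^2\,dt .
\end{gathered}
\end{equation}
Thus $V$ and $\kappa$ determine $Q_1$ and $\sigma$.

\begin{lem}\label{lem:adm}
(a) For any pencil, almost every $\kappa\in\mathbb C^{m\times m}$ is admissible on all segments $[0,b]$.

(b) Let $V$ belong to $L_2(0,b)$ or $AC[0,b]$, and let $g^\pm(x,0)$ be invertible on $[0,b]$. Then for each $\kappa$ there are $Q_1$, $\sigma$ in the same space for which $\kappa$ is admissible on $[0,b]$ and \eqref{qr} gives $V$.
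\end{lem}

\begin{proof}
(a) Let $(\xi,\zeta)$ be the values $(y(0),y^{[1]}(0))$ of the vector solution of $\ell_0(y)=0$ with $y(x)=0$, $y^{[1]}(x)=\eta$. If $Y_0(x)$ is singular, then $\kappa\xi=\zeta$ for some $\eta\ne0$, and $\xi\ne0$. Normalize one coordinate of $\eta$ to $1$ and choose $l$ with $\xi_l\neq0$. The $l$-th column of $\kappa$ is then a function of $x$, of the other coordinates of $\eta$, and of the other columns of $\kappa$. This function is locally Lipschitz after the change of variable $x\mapsto\int_0^x(1+\|\sigma\|^2)$. It has $1+2(m-1)+2m(m-1)=2m^2-1$ real arguments. So the exceptional $\kappa$ form a null set.

(b) At $\rho=0$ we have $(g^+)'=-qg^-$ and $(g^-)'=-rg^+$. Hence $G:=g^+(g^-)^{-1}$ is an invertible solution of the first equation in \eqref{G}. Define $P_-$, $Q_1$, $v$, $\sigma$ by the remaining formulas, with $P_-(0)=I$ and $P_+:=P_-G$. Differentiation gives $P_+'=Q_1P_+$ and \eqref{qr}. The solution of $Y_0'=vY_0$, $Y_0(0)=I$ is invertible and satisfies $\ell_0(Y_0)=0$, $Y_0^{[1]}(0)=\kappa$.
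\end{proof}

For an admissible $\kappa$, comparison of initial values gives
\begin{equation}\label{CS}
[P_-,P_+]\,T=[C,S]\begin{bmatrix}I&I\\ \kappa+i\rho I&\kappa-i\rho I\end{bmatrix},\qquad 2i\rho S=P_-g^+-P_+g^- .
\end{equation}
The kernel of $i\rho S(x)$ has total mass zero, so $S(x)\in\M_x$. Together with $Y^{[1]}=wY+i\rho Z$ and Lemma~\ref{lem:Jost}(a), this shows that
\begin{equation}\label{struct}
C(x),\ S(x),\ i\rho S(x),\ S^{[1]}(x)\in\M_x,\qquad C^{[1]}(x)\in\M_x+i\rho\M_x .
\end{equation}
For $x>0$, the kernel of $2i\rho e^{\pm i\rho x}S(x)$ is a measure on $\pm[0,\iy)$ with the invertible atom $\mp P_\pm(x)$ at zero. Therefore, for distributions with support bounded on the appropriate side,
\begin{equation}\label{div}
\spec\big(i\rho S(x)\hat f\big)\subset\pm[x,\iy)\quad\Longrightarrow\quad\spec\hat f\subset\pm[2x,\iy).
\end{equation}

\begin{lem}\label{lem:H}
For each pencil there is a unique $H\in L_{1,loc}(\mathbb R)$ such that $N_\pm:=\pm i\rho(I+2\hat H_\pm)$ satisfy
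\begin{equation}\label{Weyl}
\Psi_\pm(x):=C(x)+S(x)N_\pm\in e^{\pm i\rho x}(P_\mp(x)+\A_\pm),\qquad x\ge0 .
\end{equation}
Its part on $(-2b,2b)$ depends only on $Q_1$ and $\sigma$ on $(0,b)$. If $\kappa$ is admissible on $[0,b]$, then $H+\kappa/2$ fits the potential \eqref{qr} on $[0,b]$.
\end{lem}

\begin{proof}
Let $\kappa$ be admissible on $[0,b]$, let $H^\kappa$ fit $V$, and put $H=H^\kappa-\kappa/2$. The indicator of $\pm t>0$ has the transform $\mp(i\rho)^{-1}$, so $\kappa\pm i\rho(I+2\hat H^\kappa_\pm)=N_\pm$. Multiplying the first identity in \eqref{CS} by $\Gamma[H^\kappa]$, we obtain \eqref{Weyl} for $x\le b$. These relations involve $H$ only on $(-2b,2b)$, and by \eqref{div} they determine it there. So the result does not depend on $\kappa$ and is consistent for different $b$.
\end{proof}

We call $H$ the {\it Weyl kernel} of $L$. It is the information common to all Weyl solutions.

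\begin{lem}\label{lem:N}
Weyl solutions exist. For each of them and every $b>0$,
\begin{equation}\label{asN}
N(\pm i\tau)=-\tau\Big(I+2\int_0^{2b}H(\pm t)e^{-\tau t}dt\Big)+O(\tau e^{-2b\tau}),\qquad\tau\to\iy .
\end{equation}
Consequently $h_1=\lim_{\tau\to\iy}(-\tau)^{-1}M^{-1}(i\tau)-I$ and, for $u>0$,
\begin{equation}\label{inv}
\int_0^uH(\pm t)\,dt=\lim_{\tau\to\iy}\sum_{n=1}^\iy\frac{(-1)^n}{2\,n!}\,e^{n\tau u}\Big(I+\frac{N(\pm in\tau)}{n\tau}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $N^b$ be the main term in \eqref{asN}. By \eqref{struct} and \eqref{Weyl}, $C(b)+S(b)N^b$ is the transform of a finite measure on $\pm[b,\iy)$. Hence it is $O(e^{-b\tau})$. By \eqref{CS}, $\tau e^{-b\tau}S(b,\pm i\tau)$ has an invertible limit. So $C(b)+S(b)N=O(e^{-b\tau})$ is equivalent to \eqref{asN}.

To prove existence, choose $\tau_n\uparrow\iy$ so that $\int_{2l}^{2l+2}\|H(\pm t)\|e^{-\tau_n(t-2l)}dt\le1$ for all integers $0\le l\le n$. Put $N=N^n$ for $\tau_n\le\tau<\tau_{n+1}$. Then \eqref{asN} holds for all $b$.

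Relation \eqref{inv} is Phragm\'en's inversion formula. Insert \eqref{asN} with $2b>u$. The main term gives $\int_0^{2b}H(\pm t)\big(1-\exp(-e^{\tau(u-t)})\big)dt$, which has the required limit. The remainder gives $O(\exp(e^{\tau(u-2b)})-1)=o(1)$.
\end{proof}

\bigskip

{\large \bf 3. Uniqueness theorem}

\bigskip

Let $\tilde L$ be a second pencil, whose objects are marked by a tilde.

\begin{thm}\label{thm:uniq}
For $b>0$ the following statements are equivalent:

$(i_1)$ $h_1=\tilde h_1$, and $Q_1=\tilde Q_1$, $\sigma=\tilde\sigma$ a.e. on $(0,b)$;

$(i_2)$ $h_1=\tilde h_1$, and $H=\tilde H$ a.e. on $(-2b,2b)$;

$(i_3)$ $M^{-1}(\pm i\tau)-\tilde M^{-1}(\pm i\tau)=O(e^{-(2b-\varepsilon)\tau})$ as $\tau\to\iy$, for both signs and every $\varepsilon>0$.

In particular, $M=\tilde M$ implies $L=\tilde L$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:H} gives $(i_1)\Rightarrow(i_2)$, and \eqref{asN} gives $(i_2)\Rightarrow(i_3)$. Assume $(i_3)$. Then $h_1=\tilde h_1$ by Lemma~\ref{lem:N}, so $N-\tilde N$ obeys the same estimate. Subtracting the two formulas \eqref{inv} for $u<2b-\varepsilon$, we get $(i_2)$.

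Assume $(i_2)$ and choose $\kappa$ admissible for both pencils. The function $H+\kappa/2$ fits both $V$ and $\tilde V$ on $[0,b]$. Hence $V=\tilde V$ there by Lemma~\ref{lem:Krein}(b), and \eqref{G} yields $(i_1)$.
\end{proof}

{\it Remark.} If $\det(I\pm h_1)\ne0$ and $\det(I\pm\tilde h_1)\ne0$, then $M,\tilde M=O(\tau^{-1})$, and $(i_3)$ can be written for $M-\tilde M$.

\bigskip

{\large \bf 4. Main equation of Inverse Problem 1}

\bigskip

Let $H\in L_{1,loc}(\mathbb R)$. For fixed $x>0$, the {\it main equation} is
\begin{equation}\label{main}
k(x,t)+\int_{-x}^xk(x,s)\big(H(t-s)-H(x-s)\big)\,ds=I,\qquad -x\le t\le x,
\end{equation}
with the unknown $k(x,\cdot)\in AC[-x,x]$. It says that $k+k*H$ is constant on $[-x,x]$ and $k(x,x)=I$. Its mirror image has $H(-x-s)$ in place of $H(x-s)$. We introduce the following condition on $H$.

\medskip

{\bf (K)} {\it For every $x>0$, if a row function $f\in AC[-x,x]$ vanishes at one of the endpoints and $f+f*H$ is constant on $[-x,x]$, then $f=0$.}

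\medskip

The operator $f\mapsto f*H$ in $AC[-x,x]$ has norm $O(\|H\|_{L_1(-2x,2x)})$ and is compact for smooth $H$. Hence it is compact for every $H$. By the Fredholm alternative, (K) means that \eqref{main} and its mirror image are uniquely solvable for all $x>0$. Adding a constant matrix to $H$ changes neither \eqref{main} nor (K).

\begin{lem}\label{lem:K}
Let $H+\kappa/2$ fit $V$ on $[0,b]$, and let $0<x\le b$. Then (K) holds at $x$ if and only if both matrices $g^\pm(x,0)$ are invertible. In this case the solution of \eqref{main} is given by
$$
i\rho\,\hat k=g^+(x,\rho)-g^+(x,0)g^-(x,0)^{-1}g^-(x,\rho).
$$
\end{lem}

\begin{proof}
We may replace $H$ by $H+\kappa/2$. The difference of the columns of $\Gamma[H]$ is $\binom{I}{-I}(I+\hat H)$. Since $H$ fits $V$, the kernels of $g^\pm(x)(I+\hat H)$ vanish on $(-x,x)$.

The map $f\mapsto i\rho\hat f$ takes $AC[-x,x]$ bijectively onto the functions $\xi e^{i\rho x}-\eta e^{-i\rho x}+\hat\varphi$, $\varphi\in L_1(-x,x)$, that vanish at $\rho=0$. Here $\xi=f(x)$ and $\eta=f(-x)$. The function $f+f*H$ is constant exactly when the kernel of $i\rho\hat f(I+\hat H)$ vanishes on $(-x,x)$. The difference $i\rho\hat f-\xi g^++\eta g^-$ has its kernel in $L_1(-x,x)$, and $H$ is an accelerant. So this happens exactly when $i\rho\hat f=\xi g^+-\eta g^-$.

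Thus the functions $f$ with constant $f+f*H$ correspond bijectively to the pairs $(\xi,\eta)$ with $\xi g^+(x,0)=\eta g^-(x,0)$. Both assertions follow.
\end{proof}

For a solution of \eqref{main}, denote
$$
c(x)=I+\int_{-x}^xk(x,s)H(x-s)\,ds,\qquad d(x)=\int_{-x}^xk(x,s)\,ds ,
$$
so that $k+k*H=c(x)$ on $[-x,x]$.

\begin{thm}\label{thm:main}
The Weyl kernel of any pencil satisfies (K). Hence \eqref{main} is uniquely solvable for every $x>0$. Moreover,
$$
S(x,\rho)=\frac12P_-(x)\int_{-x}^xk(x,t)e^{i\rho t}dt,\qquad k(x,-x)=G(x),\qquad C(x,0)=P_-(x)c(x).
$$
\end{thm}

\begin{proof}
Take an admissible $\kappa$. The solution $(g^+,-g^-)$ of \eqref{Dirac} corresponds to the solution of \eqref{YZ} with $Y(0)=0$, $Z(0)=2I$. At $\rho=0$ this solution has $Y\equiv0$ and $Z'=-vZ$. Therefore $P_-g^+=P_+g^-=Z/2$ is invertible at $\rho=0$. Lemma~\ref{lem:K} gives (K) and $i\rho\hat k=g^+-Gg^-$. In view of \eqref{CS}, this proves the first two formulas.

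Put $\mathsf k=P_-k/2$. By \eqref{Weyl}, the kernel of $C(x)$ equals $\partial_t(\mathsf k+2\mathsf k*H_+)$ for $t<x$ and $-\partial_t(\mathsf k+2\mathsf k*H_-)$ for $t>-x$. Integrate the first expression over $t<0$ and the second over $t>0$. The sum is $C(x,0)=2(\mathsf k+\mathsf k*H)(0)=P_-c$.
\end{proof}

\bigskip

{\large \bf 5. Constructive solution and solvability of Inverse Problem 1}

\bigskip

Theorem~\ref{thm:main} and \eqref{G} justify the following procedure for every pencil.

\medskip

{\bf Algorithm 1.} Let $M$ be given.
\begin{enumerate}
\item Find $h_1$, $N$ and $H$ by Lemma~\ref{lem:N}.
\item Solve \eqref{main} for each $x>0$ and put $G(x)=k(x,-x)$.
\item Solve $P_-'=-\frac12P_-G'G^{-1}$, $P_-(0)=I$, and put $Q_1=-P_-'P_-^{-1}$.
\item Take $\kappa$ such that $Y_0=P_-(c+d\kappa/2)$ is invertible for all $x$; almost every $\kappa$ will do. Put $v=Y_0'Y_0^{-1}$ and $\sigma=\kappa-v-\int_0^xv^2\,dt$.
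\end{enumerate}

\begin{thm}\label{thm:loc}
Let $j\in\{0,1\}$. A function $H$ is the Weyl kernel of a pencil with $Q_1$ and $\sigma$ locally in $X_j$ if and only if the functions $H(\pm t)$, $t\ge0$, are locally in $X_j$ and (K) holds.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:H} and Lemma~\ref{lem:Krein}(c). To prove sufficiency, let $b_*$ be the supremum of those $b\ge0$ for which $H$ agrees on $(-2b,2b)$ with the Weyl kernel of a pencil of the required class. By Theorem~\ref{thm:uniq}, the coefficients of these pencils agree on their common intervals. It is therefore enough to show that $b_*=\iy$. Suppose that $b_*<\iy$.

1. Assume $b_*>0$ and put $x=b_*$. We claim that $f\mapsto f+f*(H+\kappa/2)$ is invertible in $L_1(-x,x)$ for almost every $\kappa$. Let $k$ solve \eqref{main}.

First, $[c,d]$ has rank $m$. Indeed, let $\xi c=\xi d=0$. Then $F(t)=\int_{-x}^t\xi k\,ds$ vanishes at both endpoints and $(F+F*H)'=\xi c=0$. By (K) we have $F=0$, so $\xi=\xi k(x,x)=0$. It follows that $\det(c+d\kappa/2)$ is a nonzero polynomial in the entries of $\kappa$.

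Let this determinant be nonzero, and let $f\in AC[-x,x]$ satisfy $f+f*(H+\kappa/2)=0$. Then $f+f*H$ is constant, so $f=\xi k$ with $\xi=f(x)$ by (K). Hence $\xi(c+d\kappa/2)=0$ and $f=0$. Thus the operator is invertible in $AC[-x,x]$. In $L_1(-x,x)$ it has dense range and is the identity plus a compact operator, so it is invertible there too.

2. Choose $\kappa$ as in step~1 and admissible on all $[0,b]$ with $b<b_*$. If $b_*=0$, take any $\kappa$. By Lemmas~\ref{lem:H} and~\ref{lem:Krein}, $H+\kappa/2$ is an accelerant on $[0,b_*]$. By continuity, it is an accelerant on $[0,b]$ for some $b>b_*$. Hence it fits a potential $V$ that belongs to $L_2(0,b)$ for $j=0$ and to $AC[0,b]$ for $j=1$.

By (K) and Lemma~\ref{lem:K}, the matrices $g^\pm(x,0)$ are invertible on $[0,b]$. Lemma~\ref{lem:adm}(b) provides $Q_1$ and $\sigma$ on $[0,b]$, which we extend to the half-line within the class. By Lemmas~\ref{lem:H} and~\ref{lem:Krein}(a), the Weyl kernel of this pencil equals $H$ on $(-2b,2b)$. This contradicts the definition of $b_*$.
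\end{proof}

{\it Remark.} Any $H$ with $\|H\|_{L_1(\mathbb R)}<1/2$ satisfies (K), by contraction in the uniform norm. So small $H_+$ and $H_-$ can be prescribed independently, and one ray is not enough in Theorem~\ref{thm:uniq}.

\bigskip

{\large \bf 6. Characterization of the Weyl matrices for decaying coefficients}

\bigskip

Let $j\in\{0,1\}$. We write $L\in\mathcal S_j$ if $Q_1\in X_j$, $\sigma$ is locally in $X_j$, and the equation $\ell_0(Y)=0$ has a matrix solution with
$$
Y_0(\iy)=I,\qquad Y_0'\in X_j .
$$
The matrix $h_1$ is arbitrary. The class $\mathcal S_1$ consists exactly of the pencils from $\mathcal V$ with
$$
\int_0^\iy x\big(\|Q_0(x)\|+\|Q_1'(x)\|\big)\,dx<\iy .
$$
Indeed, for such a pencil $Y_0$ is found from $Y_0(x)=I-\int_x^\iy(t-x)Q_0Y_0\,dt$. Conversely, $Q_0=-Y_0''Y_0^{-1}$ for large $x$. The class $\mathcal S_0\supset\mathcal S_1$ consists of the pencils with $Q_1\in L_1\cap L_2$ and $Q_0=-v'-v^2$ near infinity, where $v\in L_1\cap L_2$.

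The transposed pencil, with coefficients $Q_1^T$ and $\sigma^T$, belongs to $\mathcal S_j$ together with $L$, since $v^T$ and $w^T$ serve for it. A star will denote the transpose of one of its solutions. The Wronskian $\langle Y^*,Y\rangle=Y^{*[1]}Y-Y^*Y^{[1]}$ does not depend on $x$.

\begin{lem}\label{lem:E}
Let $L\in\mathcal S_j$. For $\rho\in\overline{\Pi_\pm}$ there are solutions $E_\pm$ with $e^{\mp i\rho x}E_\pm(x,\rho)\to P_\mp(\iy)$ as $x\to\iy$ such that $A_\pm:=E_\pm(0,\rho)$ and $B_\pm:=E_\pm^{[1]}(0,\rho)$ satisfy
$$
A_\pm,\ \frac{B_\pm}{\pm i\rho-1}\in I+\hat X_j^\pm,\qquad B_\pm=N_\pm A_\pm .
$$
\end{lem}

\begin{proof}
Choose $x_0>0$ so that $Y_0$ is invertible on $[x_0,\iy)$, and use $Y_0$ in \eqref{YZ}. By ($x_3$), the functions $v$, $q$, $r$ belong to $X_j$ on this half-line. The columns of $\E(x)e^{i\rho xJ}$ give solutions with $E_\pm^{[1]}=wE_\pm+i\rho Z_\pm$ and
\begin{equation}\label{EZ}
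e^{\mp i\rho x}E_\pm(x)\in P_\mp(x)+\hat X_j^\pm,\qquad e^{\mp i\rho x}Z_\pm(x)\in\pm P_\mp(x)+\hat X_j^\pm,\qquad x\ge x_0 .
\end{equation}
The remainders tend to zero as $x\to\iy$. We treat the upper sign.

Evaluate $A_+=\langle S^*,E_+\rangle$ and $B_+=-\langle C^*,E_+\rangle$ at $x_0$. By \eqref{struct}, each of $A_+$ and $B_+/(i\rho-1)$ has the form
$$
\mu_1E_+(x_0)+\mu_2Z_+(x_0),\qquad \mu_1,\mu_2\in\M_{x_0}+(i\rho-1)^{-1}\M_{x_0}.
$$
The kernels of $\mu_1$ and $\mu_2$ are finite measures on $[-x_0,\iy)$, equal to $\mathrm{const}\cdot e^{-t}$ for $t>x_0$. Hence the kernels of $A_+$ and $B_+/(i\rho-1)$ are finite measures on $[0,\iy)$, and on $t>2x_0$ they belong to $X_j$. For $j=1$ we use here $(\nu*f)'=\nu f(0)+\nu*f'$ and the fact that these measures $\nu$ have a finite first moment.

It remains to examine bounded $t$. For $x\ge x_0$,
$$
\spec\big(S(x)(B_+-N_+A_+)\big)=\spec\big(E_+(x)-\Psi_+(x)A_+\big)\subset[x,\iy).
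$$
Letting $x\to\iy$ in \eqref{div}, we get $B_+=N_+A_+$ and $E_+(x_0)=\Psi_+(x_0)A_+$. Now \eqref{Weyl}, \eqref{EZ} and ($x_1$) show that
$$
A_+=\big(e^{-i\rho x_0}\Psi_+(x_0)\big)^{-1}e^{-i\rho x_0}E_+(x_0)
$$
lies in $I+\A_+$ and has a kernel locally in $X_j$. To see the latter, note that for any $\kappa$ admissible on the half-line, $H+\kappa/2$ is locally in $X_j$ on each side by Theorem~\ref{thm:loc}. The kernel of $e^{-i\rho x_0}\Psi_+(x_0)$ on $t>0$ is obtained from it by integrating left shifts against a finite measure of compact support (see \eqref{shift} below), so it is locally in $X_j$. The product and the inverse retain this property by ($x_1$). The same then holds for $B_+/(i\rho-1)=\frac{i\rho}{i\rho-1}(I+2\hat H_+)A_+$.
\end{proof}

For $L\in\mathcal S_j$ we define the Weyl matrix by the Jost solutions, so that $N=B_\pm A_\pm^{-1}$. This function is meromorphic in $\Pi_\pm$. For large $\pm\mathrm{Im}\,\rho$ it equals the convergent transform $\pm i\rho(I+2\hat H_\pm)$.

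The next lemma solves the Marchenko system near infinity.

\begin{lem}\label{lem:Mar}
Let $\Sigma_\pm\in W$. Let $F_\pm(t)$, $t>0$, be the value of the kernel of $\Sigma_\pm$ at $\pm t$, and assume $F_\pm\in X_j$. Then there exist $x_0$ and a potential $V\in X_j$ on $[x_0,\iy)$ with the following property. If $x\ge x_0$, $p_\pm$ are constant matrices, and $E_\pm\in e^{\pm i\rho x}(p_\mp+\hat L_1^\pm)$ satisfy
\begin{equation}\label{Mar}
\spec(E_+-E_-\Sigma_+)\subset(-\iy,x],\qquad \spec(E_--E_+\Sigma_-)\subset[-x,\iy),
\end{equation}
then $[E_+,E_-]=[p_-,p_+]\,\E(x)e^{i\rho xJ}$.
\end{lem}

\begin{proof}
Write $E_\pm=e^{\pm i\rho x}\big(p_\mp+\int_0^\iy u_\pm(t)e^{\pm i\rho t}dt\big)$. Then \eqref{Mar} is the system
$$
u_\pm(t)=p_\pm F_\pm(2x+t)+\int_0^\iy u_\mp(s)F_\pm(2x+t+s)\,ds,\qquad t>0 .
$$
Moving the origin to $x_0$ replaces $F_\pm$ by $F_\pm(2x_0+\cdot)$. By ($x_2$), we may therefore assume that $x_0=0$ and that $F_\pm$ are as small in $X_j$ as we wish. The system then has a unique solution in $L_1$. So it suffices to find $V$ for which the block rows of $\E(x)e^{i\rho xJ}$ satisfy it.

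Let $V$ be small in $X_j$, and let $\E_{kl}$ be the blocks of $\E(0)$. For real $\rho$ we have $T(x)=\E(x)e^{i\rho xJ}\E(0)^{-1}$. Hence $\E(0)^{-1}=\lim_{x\to\iy}e^{-i\rho xJ}T(x)$ in $W$. It follows that the upper left block $\omega$ of $\E(0)^{-1}$ belongs to $W_-$. It is close to $I$, so $\omega^{-1}\in W_-$. The first block column of $\E(0)^{-1}$ is $\binom{I}{-\Sigma_+^V}\omega$, where $\Sigma_+^V:=\E_{22}^{-1}\E_{21}$. Therefore
$$
\E(x)e^{i\rho xJ}\binom{I}{-\Sigma_+^V}=T(x)\binom I0\omega^{-1},
$$
and the kernel of the right-hand side is supported in $(-\iy,x]$. This is the first relation in \eqref{Mar} for $\Sigma_+^V$. The second follows in the same way, with $\Sigma_-^V:=\E_{11}^{-1}\E_{12}$.

We have $\E_{22}^{-1}\in W_-$ and $\E_{11}^{-1}\in W_+$. So the corresponding functions $F^V_\pm$ are integrals of left shifts of the kernels of $\E_{21}$ and $\E_{12}$. By Lemma~\ref{lem:Jost}(b) and ($x_2$), the map $V\mapsto(F_+^V,F_-^V)$ is analytic near zero in $X_j$. Its linear part $(-\frac12r(t/2),-\frac12q(t/2))$ is an isomorphism. By the inverse function theorem, its range contains all small pairs $(F_+,F_-)$.
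\end{proof}

\begin{thm}\label{thm:glob}
Let $j\in\{0,1\}$, let $h_1$ be any matrix, and let $N$ be meromorphic in $\Pi_\pm$. The function $N+i\rho h_1$ is the inverse Weyl matrix of a pencil $L(Q_1,\sigma,h_1)\in\mathcal S_j$ if and only if the following two conditions hold.
\begin{enumerate}
\item There are representations $N=B_\pm A_\pm^{-1}=(A_\pm^*)^{-1}B_\pm^*$ in $\Pi_\pm$ such that
\begin{gather}
A_\pm,\quad A_\pm^*,\quad\frac{B_\pm}{\pm i\rho-1},\quad\frac{B_\pm^*}{\pm i\rho-1}\ \in\ I+\hat X_j^\pm, \label{W1}\\
\operatorname{rank}\begin{bmatrix}A_\pm\\B_\pm\end{bmatrix}=\operatorname{rank}\,[A_\pm^*,B_\pm^*]=m,\qquad\rho\in\overline{\Pi_\pm}, \label{W2}\\
B_\pm^*A_\mp-A_\pm^*B_\mp=\pm2i\rho I,\qquad\rho\in\mathbb R . \label{W3}
\end{gather}
\item The function $H$, defined by $N=\pm i\rho(I+2\hat H_\pm)$ for large $\pm\mathrm{Im}\,\rho$, satisfies (K).
\end{enumerate}
The pencil is unique and is constructed by Algorithm~1.
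\end{thm}

\begin{proof}
{\it Necessity.} Condition~2 is contained in Theorem~\ref{thm:main}. Lemma~\ref{lem:E}, applied to $L$ and to the transposed pencil, gives $E_\pm$, $E_\pm^*$ and \eqref{W1}. These solutions are invertible for large $x$, which yields \eqref{W2}. The matrices $P_\mp$ of the transposed pencil are $(P_\pm^{-1})^T$, and $\langle E^*,E\rangle=i\rho(Z^*E-E^*Z)$. Letting $x\to\iy$ in \eqref{EZ}, we find
$$
\langle E_\pm^*,E_\pm\rangle=0\quad(\rho\in\overline{\Pi_\pm}),\qquad \langle E_\pm^*,E_\mp\rangle=\pm2i\rho I\quad(\rho\in\mathbb R).
$$
At $x=0$ these are the equality of the two fractions and \eqref{W3}.

{\it Sufficiency.} 1. By \eqref{W1} and ($x_1$), the function $H$ exists and $H(\pm t)$ are locally in $X_j$. Theorem~\ref{thm:loc} gives a pencil with the Weyl kernel $H$ and with $Q_1$, $\sigma$ locally in $X_j$. We have to prove that it belongs to $\mathcal S_j$. Its Weyl matrix will then be the given one, by analytic continuation.

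Put $E_\pm(x):=C(x)A_\pm+S(x)B_\pm=\Psi_\pm(x)A_\pm$. By \eqref{struct} and \eqref{W1}, the kernel of $E_\pm(x)$ is a finite measure. Together with \eqref{Weyl}, this gives
$$
E_\pm(x)\in e^{\pm i\rho x}(P_\mp(x)+\hat L_1^\pm).
$$
Let $R_\pm=[-B_\pm^*,A_\pm^*]$. For real $\rho$, the equality of the fractions and \eqref{W3} say that
$$
\begin{bmatrix}R_-\\-R_+\end{bmatrix}\begin{bmatrix}A_+&A_-\\B_+&B_-\end{bmatrix}=2i\rho I_{2m}.
$$
The two factors therefore commute for $\rho\ne0$, and by continuity also for $\rho=0$. Thus
\begin{equation}\label{compl}
\begin{bmatrix}A_+\\B_+\end{bmatrix}R_--\begin{bmatrix}A_-\\B_-\end{bmatrix}R_+=2i\rho I_{2m},\qquad E_+(x)R_--E_-(x)R_+=2i\rho\,[C(x),S(x)].
\end{equation}

2. The matrix $[-B_\pm^*/(\pm i\rho-1),A_\pm^*]$ has entries in $W_\pm$. It has rank $m$ at each point of $\overline{\Pi_\pm}\cup\{\iy\}$, which is the maximal ideal space of $W_\pm$. Hence its minors of order $m$ generate the unit ideal. Combining the adjugates of the corresponding submatrices with the coefficients of this B\'ezout identity, we get a right inverse over $W_\pm$. In other words,
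$$
R_\pm\Delta_\pm=I,\qquad\Delta_\pm=\begin{bmatrix}\Delta_\pm^1/(\pm i\rho-1)\\ \Delta_\pm^2\end{bmatrix},\qquad\Delta_\pm^1,\Delta_\pm^2\in W_\pm .
$$
Define $\Sigma_\pm:=R_\pm\Delta_\mp$. Then
$$
\Sigma_+=-\frac{B_+^*}{i\rho-1}\cdot\frac{i\rho-1}{-i\rho-1}\,\Delta_-^1+A_+^*\Delta_-^2 .
$$
Each term is the product of an element of $I+\hat X_j^+$ and an element of $W_-$. So $\Sigma_+\in W$, and by ($x_2$) its kernel on $t>0$ belongs to $X_j$. The function $\Sigma_-$ is treated symmetrically.

Multiply the second identity in \eqref{compl} by $\Delta_-$:
$$
E_+(x)-E_-(x)\Sigma_+=\frac{2i\rho}{-i\rho-1}\,C(x)\Delta_-^1+2i\rho S(x)\Delta_-^2 .
$$
By \eqref{struct}, the kernel of the right-hand side is supported in $(-\iy,x]$. Multiplication by $\Delta_+$ gives the second relation in \eqref{Mar}. Lemma~\ref{lem:Mar} now provides $V\in X_j$ on some half-line $[x_0,\iy)$ such that
\begin{equation}\label{EE}
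[E_+(x),E_-(x)]=[P_-(x),P_+(x)]\,\E(x)e^{i\rho xJ},\qquad x\ge x_0 .
\end{equation}

3. Set $\rho=0$ and $\Sigma:=\Sigma_+(0)$. Multiplying the first identity in \eqref{compl} by $\Delta_-(0)$, we get $\binom{A_+}{B_+}=\binom{A_-}{B_-}\Sigma$ at $\rho=0$. By \eqref{W2}, $\Sigma$ is invertible. Also $E_+(x,0)=E_-(x,0)\Sigma$. Let $e_{kl}(x)$ be the blocks of $\E(x,0)$. Then \eqref{EE} shows that $G=P_-^{-1}P_+$ satisfies
$$
e_{11}-e_{12}\Sigma=G\,(e_{22}\Sigma-e_{21}).
$$
The matrix $\E(x,0)$ solves $\E'=V\E$ and tends to $I$. By ($x_3$), its derivative lies in $X_j$. Consequently $G(x)\to\Sigma^{-1}$, and $G'G^{-1}\in X_j$ on a half-line.

From $P_-'=-\frac12P_-G'G^{-1}$ we conclude that $P_-$, $P_-^{-1}$ and $P_+=P_-G$ have integrable derivatives near infinity and invertible limits. Hence $Q_1=\frac12P_-G'G^{-1}P_-^{-1}$ belongs to $X_j$ near infinity. Finally,
$$
Y_0:=E_+(x,0)P_-(\iy)^{-1}=(P_-e_{11}+P_+e_{21})P_-(\iy)^{-1}
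$$
solves $\ell_0(Y)=0$, tends to $I$, and has its derivative in $X_j$ near infinity. On bounded intervals, $Q_1$ and $Y_0'=Y_0^{[1]}-\sigma Y_0$ are locally in $X_j$ by step~1. Thus $L\in\mathcal S_j$.
\end{proof}

{\it Remarks.} 1. Condition~1 contains no restriction on the zeros of $\det A_\pm$ or of $\det(B_\pm+i\rho h_1A_\pm)$, either in $\Pi_\pm$ or on the real line.

2. The change $\rho\to-\rho$ replaces $Q_1$ by $-Q_1$. By Theorem~\ref{thm:uniq}, $Q_1=0$ if and only if $N(-\rho)=N(\rho)$. With this symmetry added, Theorem~\ref{thm:glob} for $j=1$ characterizes the Weyl matrices of all non-self-adjoint matrix Sturm--Liouville operators with $(1+x)Q_0\in L_1$.

3. Condition~2 does not follow from Condition~1. Let $m=1$ and
$$
e(x,\rho)=e^{i\rho x}\,\frac{i\rho-\coth(x-1)}{i\rho-1},\qquad A_\pm=A_\pm^*=e(0,\pm\rho),\qquad B_\pm=B_\pm^*=e'(0,\pm\rho).
$$
The function $e$ solves \eqref{eqv} with $Q_1=0$, $Q_0=-2\sinh^{-2}(x-1)$, and Condition~1 holds. The proof of Lemma~\ref{lem:N} gives \eqref{asN} for these coefficients and every $b<1$. By Theorem~\ref{thm:uniq}, a pencil with this $N$ would have the same $Q_0$ on $(0,1)$. This is incompatible with $\sigma\in L_2(0,1)$.

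4. For the whole class $\mathcal V$ we obtain less. By Theorem~\ref{thm:loc}, $H$ is the Weyl kernel of a pencil from $\mathcal V$ if and only if $H(\pm t)$ are locally absolutely continuous, (K) holds, and the coefficients $Q_0$, $Q_1$, $Q_1'$ produced by Algorithm~1 are integrable. We have not been able to express the last requirement directly in terms of $M$. Without the first moment, the Jost solutions need not have limits at $\rho=0$, and the argument above does not apply.

\bigskip

{\large \bf Appendix}

\medskip

\begin{proof}[Proof of Lemma~\ref{lem:Jost}]
(a) Since $VJ=-JV$, the $n$-th term of the Duhamel series for $T(x)$ is
$$
\int_{0<s_1<\dots<s_n<x}e^{i\rho\theta J}V(s_n)\cdots V(s_1)\,ds,\qquad\theta=x-2s_n+2s_{n-1}-\dots\in[-x,x].
$$
For $n\ge1$ its kernel is an integrable function on $(-x,x)$ of norm $O(\|V\|_{L_1}^n/n!)$. The series for $T^{-1}$ has the same structure.

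(b) We seek the first column of $\E(x)$ in the form $\binom{I+\hat\alpha}{\hat\beta}$, with kernels on $t>0$. The system \eqref{Dirac} and the condition at infinity become
\begin{gather*}
\alpha(x,t)=-\int_x^\iy q(s)\beta(s,t)\,ds,\\
\beta(x,t)=-\frac12r(x+t/2)-\int_x^{x+t/2}r(s)\alpha(s,t-2(s-x))\,ds .
\end{gather*}
Put $\|f\|_x=\|f\|_X$ for $X=L_1$ or $X_0$, and $\|f\|_x=\int_0^\iy(1+2x+t)\|f'(t)\|\,dt$ for $X=X_1$. In all three cases the right-hand sides have $\|\cdot\|_x$-norms at most
$$
\int_x^\iy\|q(s)\|\,\|\beta(s,\cdot)\|_s\,ds\qquad\text{and}\qquad\|r\|_X+2\int_x^\iy\|r(s)\|\,\|\alpha(s,\cdot)\|_s\,ds,
$$
respectively. For $X_1$, differentiation in $t$ produces the boundary term $\frac12r(x+t/2)\alpha(x+t/2,0)$, which is estimated by means of $(1+2s)\|\alpha(s,0)\|\le\|\alpha(s,\cdot)\|_s$.

Successive approximations therefore give a series of homogeneous polynomials in $V$, whose term of degree $n$ has norm at most $\|V\|_X(2\|V\|_{L_1})^{n-1}/(n-1)!$. Only the restriction of $V$ to $(x,\iy)$ enters, so the sum tends to zero in $L_1$ as $x\to\iy$. The second column is obtained by exchanging $q$ with $r$ and $\rho$ with $-\rho$.
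\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Krein}]
{\bf Step 1.} Extend $V$ to an element of $L_1(0,\iy)$. Then $\Gamma=\E(0)$ fits $V$, because $\Gamma^x=\E(x)$. Normalization gives $H$. If $V$ is in $L_2(0,b)$ or $AC[0,b]$, we extend it to an element of $X_0$ or $X_1$. Then ($x_1$) gives the ``only if'' part of (c).

If $H$ and $\tilde H$ both fit $V$, then $\spec\big(g^\mp(b)(H_\pm-\tilde H_\pm)^\wedge\big)\subset\pm[b,\iy)$. Since $e^{\pm i\rho b}g^\mp(b)\in I+\A_\pm$, we get $H=\tilde H$ on $(-2b,2b)$. This proves (a).

{\bf Step 2.} Let $\Gamma=\Gamma[H]$. For a row $f=(f_1,f_2)\in L_1(-x,x)$, let $\mathcal G_xf$ be the restriction to $(-x,x)$ of the kernel of $\hat f\Gamma$:
$$
\mathcal G_xf=(f_1+\varphi*H_+,\ f_2-\varphi*H_-),\qquad\varphi=f_1-f_2 .
$$
The difference of the two components is $\varphi+\varphi*H$. Hence $\mathcal G_x$ is invertible exactly when $\varphi\mapsto\varphi+\varphi*H$ is.

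Suppose that $H$ fits $V$ and $\mathcal G_xf=0$. Put $\hat u=\hat fT(x)^{-1}$. Then
$$
\hat u\,\Big[\Gamma_+^x,\ e^{i\rho x}T(x)\binom0I\Big]=\big[e^{-i\rho x}\hat f\Gamma_+,\ e^{i\rho x}\hat f_2\big]\in\A_+ .
$$
The matrix on the left belongs to $I+\A_+$, so $\hat u\in\A_+$. Symmetrically, $\hat u\in\A_-$. Hence $f=0$, and $H$ is an accelerant.

Furthermore, the relation $\Gamma^x\in\mathcal C$ gives
\begin{equation}\label{sec}
\mathcal G_x\Theta(x,\cdot)=-\big(\text{kernel of }e^{i\rho xJ}(\Gamma-I)\big)\big|_{(-x,x)} .
\end{equation}
Thus $H$ determines $T(x)$ for all $x\le b$, and so it determines $V$.

Let $F$ and $F^x$ be the kernels of $\Gamma_+-\binom I0$ and $\Gamma_+^x-\binom I0$. Let $\mu_x$ be the kernel of $e^{-i\rho x}T(x)$, a finite measure on $[-2x,0]$. Then
\begin{equation}\label{shift}
F^x(t)=\int_{[-2x,0]}\mu_x(ds)\,F(t-s),\qquad t>0 .
\end{equation}
A symmetric formula holds for the second column.

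{\bf Step 3.} Let $H$ be an accelerant on $[0,b]$. We may assume that $H\in L_1(\mathbb R)$. By continuity, the operators $\mathcal G_x^{-1}$, $x\le b$, are uniformly bounded. Suppose that $H$ fits some potential on $[0,x]$, where $x<b$; this is trivially true for $x=0$. By \eqref{sec}, the total variation of $\mu_x$ is bounded by a constant depending only on $H$ and $b$. By \eqref{shift}, the $L_1$-norm of the kernel of $\Gamma^x-I$ on $(-2\delta,2\delta)$ tends to zero as $\delta\to0$, uniformly in $x$. The same is true of the function $H^x$ obtained by normalizing $\Gamma^x$.

By Lemma~\ref{lem:Jost}(b), the map $V\mapsto H$ of Step~1 is analytic near zero from $L_1(0,\iy)$ to $L_1(\mathbb R)$. Its linear part $H(t)=\frac12r(t/2)$, $H(-t)=\frac12q(t/2)$, $t>0$, is an isomorphism. So its range contains a neighbourhood of zero. For some $\delta>0$ independent of $x$, it therefore contains $H^x$ cut off to $(-2\delta,2\delta)$. Consequently $\Gamma^x$ fits a potential on $[0,\delta]$. Placing this potential after the given one, we see that $H$ fits a potential on $[0,x+\delta]$. Finitely many such steps reach $b$. This completes (b).

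{\bf Step 4.} Let $H(\pm t)$ belong to $L_2(0,2b)$ or $AC[0,2b]$. Extend them with compact support in the same class. Write $\Gamma_+^x=\binom{I+\hat\alpha(x)}{\hat\beta(x)}$. By \eqref{shift}, the kernels $\alpha(x,\cdot)$, $x\le b$, are uniformly bounded in $L_2(0,\iy)$ or $W_1^1(0,\iy)$, respectively. The second row of \eqref{Dirac} gives
$$
e^{2i\rho b}\hat\beta(b)=-\hat H_++\int_0^be^{2i\rho s}r(s)(I+\hat\alpha(s))\,ds .
$$
The kernel of the left-hand side vanishes for $t<2b$. Taking $t=2x$, we obtain
$$
r(x)=2H(2x)-2\int_0^xr(s)\alpha(s,2x-2s)\,ds\qquad\text{a.e. on }(0,b).
$$
In the first case the integral belongs to $L_2(0,b)$ by Minkowski's inequality. In the second case it has the integrable derivative $r(x)\alpha(x,0)+2\int_0^xr(s)\partial_t\alpha(s,2x-2s)\,ds$. The function $q$ is treated in the same way, and (c) is proved.
\end{proof}

\end{document}
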